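\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Liouville theorems on Sasakian manifolds]{A short proof of the Liouville theorems for the CR Yamabe equation on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


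\begin{abstract}
Catino, Monticelli, Roncoroni and Wang proved that a complete Sasakian manifold with nonnegative Tanaka-Webster Ricci curvature which carries a positive solution of the CR Yamabe equation is the Heisenberg group. Their result is unconditional in dimension three. In higher dimensions it assumes decay of the solution and growth bounds for the volume and the energy. We give a short proof, which uses no sub-Laplacian comparison and writes down the isometry with the Heisenberg group directly. It also shows that the decay and volume assumptions are unnecessary.
\end{abstract}

\maketitle

\begin{center}
{\it Key Words:} CR Yamabe equation, Sasakian manifolds, Jerison-Lee identity, rigidity.

\medskip

{\bf AMS subject classification:} 35J61, 32V20, 35B53, 53C25
\end{center}

\section{Introduction}

On the Heisenberg group $\HH^n=\mathbb{C}^n\times\mathbb{R}$, the \emph{CR Yamabe equation}
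\begin{equation}\label{eq}
-\Delta_b u=2n^2u^{\frac{n+2}{n}}
\end{equation}
is solved by the \emph{Jerison-Lee bubbles}, that is, by the functions
\begin{equation}\label{bubble}
\mathcal{U}_\lambda(z,t)=\frac{\lambda^{n/2}}{\left|t+i|z|^2+i\lambda\right|^{n}}\,,\qquad\lambda>0,
\end{equation}
and their left translates. Jerison and Lee \cite{JL} found a divergence identity which shows that there are no other positive solutions in $L^{\frac{2n+2}{n}}(\HH^n)$. The integrability condition was removed for $n=1$ by Catino, Li, Monticelli and Roncoroni \cite{CLMR}, and weakened for $n\geq2$ in \cite{CLMR} and by Flynn and V\'etois \cite{FV}. A recent preprint of J.~Li \cite{Li} removes it for $n\geq 2$, using the Green function and the conformal group of $\HH^n$. An independent proof by J.-H.~Li, Y.-L.~Liu and X.-N.~Ma is reported there, and an approach by moving spheres is proposed in \cite{Liu}.

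For the critical equation on a complete Riemannian manifold with nonnegative Ricci curvature, integral methods of this kind determine the manifold as well as the solution (see e.g.\ \cite{CaMo,FMM}). The Sasakian counterpart is due to Catino, Monticelli, Roncoroni and Wang \cite{CMRW}, and Zhao \cite{Zhao} adapted their argument to other nonlinearities.

The purpose of this paper is to give a simpler proof of the results of \cite{CMRW}. The first is \cite[Theorem 1.1]{CMRW}. Manifolds are always connected, and solutions are of class $C^2$.

\begin{theorem}\label{teo1}
Let $(M^3,\theta,J)$ be a complete Sasakian manifold whose Tanaka-Webster scalar curvature is nonnegative. If $u\geq0$ solves $-\Delta_bu=2u^3$ on $M$ and $u\not\equiv0$, then there is a CR isometry of $M$ onto $\HH^1$ which takes $u$ to a Jerison-Lee bubble.
\end{theorem}

In higher dimensions we prove somewhat more than \cite{CMRW}. We write $B_R$ for the Carnot-Carath\'eodory ball of radius $R$ about a fixed point.

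\begin{theorem}\label{teo2}
Let $(M^{2n+1},\theta,J)$, $n\geq2$, be a complete Sasakian manifold whose Tanaka-Webster Ricci curvature is nonnegative. If $u\geq0$ solves \eqref{eq} on $M$, $u\not\equiv0$, and for some $C>0$
\begin{equation}\label{energy}
\int_{B_R}u^{\frac{2n+2}{n}}\leq CR^2\qquad\text{for all }R\geq1,
\end{equation}
then there is a CR isometry of $M$ onto $\HH^n$ which takes $u$ to a Jerison-Lee bubble.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{CMRW} the integral of $u^{\frac{2n+2}{n}}$ over $B_R\setminus B_{R/2}$ is assumed to be $O(R^\sigma)$, with $\sigma<2$ for $n=2$ and $\sigma=2$ for $n\geq3$. Summing over dyadic annuli gives \eqref{energy}, so that result is contained in Theorem \ref{teo2}. Its two further hypotheses, $u\to0$ at infinity and $\Vol B_R\leq CR^{2n+2}$, are not needed.
\end{remark}

The following special case contains \cite[Theorem 1.2 and Corollary 1.5]{CMRW}.

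\begin{corollary}
Up to CR isometry, the only complete Sasakian manifold $M^{2n+1}$ with nonnegative Tanaka-Webster Ricci curvature on which \eqref{eq} has a positive solution in $L^{\frac{2n+2}{n}}(M)$ is $\HH^n$, and the solution is a bubble.
\end{corollary}

As in \cite{CLMR,CMRW,FV}, we integrate the Jerison-Lee identity against a cut-off function to show that its nonnegative side vanishes. The proof is simpler than that of \cite{CMRW} in three places.

\smallskip

\noindent\emph{The integral estimates.} The five lemmas of \cite[Section 3]{CMRW} are replaced by the divergence of one auxiliary vector field. For $n\geq2$ this is essentially the argument of Flynn and V\'etois in $\HH^n$, with their Lemmas 2.3 and 2.4 merged. For $n=1$ the new point is a pair of weights for which no negative power of $u$ appears in the error term. The pointwise lower bound for $u$ used in \cite{CMRW} is then unnecessary, and so is the sub-Laplacian comparison theorem of Agrachev and Lee \cite{AL} on which it rests.

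\smallskip

\noindent\emph{The volume bound.} The estimate $\Vol B_R\leq CR^{2n+2}$, which \cite{CMRW} takes from \cite{AL} for $n=1$ and assumes for $n\geq2$, follows from the Riemannian Bishop inequality by rescaling $\theta$.

\smallskip

\noindent\emph{The rigidity.} In \cite{CMRW} the manifold is first shown to be flat, which for $n\geq2$ takes a conformal change, a pluriharmonic conjugate and Obata's equation; the solution is then classified as in \cite{JL}. We show instead that $1/g$, where $g$ is the function of Jerison and Lee recalled in \eqref{def}, equals $\lambda+|z|^2-it$ in global Heisenberg coordinates. This identifies $M$ and $u$ together, in every dimension, with no assumption on the decay of $u$ or on $\pi_1(M)$.

\smallskip

No result of \cite{CLMR,CMRW,FV} is used, and the Jerison-Lee identity is proved below.

\bigskip

\noindent{\bf Organization of the paper.} Section \ref{prel} contains the notation, the identity and the volume bound. The integral estimates are in Section \ref{int}, and the two theorems are proved together in Section \ref{proofs}.

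\section{Preliminaries}\label{prel}

\subsection{Notations}
Our references for this subsection are \cite{Lee} and \cite[Chapter 7]{BG}. A Sasakian manifold $(M^{2n+1},\theta,J)$ is a strictly pseudoconvex pseudohermitian manifold with zero pseudohermitian torsion. Let $T$ be the Reeb field and $H=\ker\theta$. We use the metric
\[
\gamma=\gamma_H+\theta\otimes\theta,\qquad\gamma_H=\tfrac12\,d\theta(\cdot,J\cdot),
\]
and its volume measure, and we call $M$ complete if $\gamma$ is. The factor $\frac12$, absent in \cite{CMRW}, has no effect on the statements. The Carnot-Carath\'eodory distance is the infimum of the lengths of curves tangent to $H$.

The flow of $T$ preserves $\theta$, $J$ and $\gamma$, and $(\gamma_H,J)$ induces a K\"ahler structure on the local orbit spaces. In horizontal directions the Tanaka-Webster connection is the lift of the Levi-Civita connection of this K\"ahler structure. Its Ricci tensor $\Ric_H$ is related to that of $\gamma$ by
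\begin{equation}\label{ricci}
\Ric_\gamma=\Ric_H-2\gamma\quad\text{on }H\times H,\qquad\Ric_\gamma(T,\cdot)=2n\,\theta .
\end{equation}

Let $\{Z_\alpha\}$ be a local frame of $T^{1,0}$ with $\gamma(Z_\alpha,Z_{\bar\beta})=\delta_{\alpha\bar\beta}$. Subscripts $\alpha,\bar\alpha,0$ on a function, or after a comma, denote Tanaka-Webster derivatives along $Z_\alpha,Z_{\bar\alpha},T$. Repeated indices are summed, and $\Delta_bv=v_{\alpha\bar\alpha}+v_{\bar\alpha\alpha}$. On a Sasakian manifold the index $0$ commutes with the others, and
\begin{equation}\label{comm}
\begin{aligned}
v_{\alpha\beta}&=v_{\beta\alpha}, &\qquad v_{\alpha\bar\beta}&=v_{\bar\beta\alpha}+2iv_0\delta_{\alpha\bar\beta},\\
v_{\alpha\bar\beta\bar\nu}&=v_{\alpha\bar\nu\bar\beta}, & v_{\alpha\beta\bar\alpha}&=v_{\alpha\bar\alpha\beta}+2iv_{0\beta}+R_{\beta\bar\nu}v_\nu,
\end{aligned}
\end{equation}
where $R_{\alpha\bar\beta}$ are the components of $\Ric_H$. The standard structure of $\HH^n$ is the one for which
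\begin{equation}\label{heis}
Z_\alpha=\frac{\partial}{\partial z^\alpha}+i\bar z^\alpha\frac{\partial}{\partial t},\qquad T=\frac{\partial}{\partial t}.
\end{equation}

For $(1,0)$-forms $A=(A_\alpha)$ and $B=(B_\alpha)$ we set $\langle A,B\rangle=A_\alpha\overline{B_\alpha}$ and $\dv A=A_{\alpha,\bar\alpha}$. With $\partial v=(v_\alpha)$ we have $\dv(vA)=v\dv A+\langle A,\partial\bar v\rangle$. If $A$ has compact support, then $\int_M\dv A=0$.

From now on $M$ is complete and $\Ric_H\geq0$. For $n=1$ this is the curvature assumption of Theorem \ref{teo1}. A solution $u\geq0$, $u\not\equiv0$, of \eqref{eq} is positive by the strong maximum principle \cite{Bony}, and hence smooth by subelliptic regularity \cite{FS}. We fix such a solution.

\subsection{A differential identity}
Following \cite{JL}, put
\begin{equation}\label{def}
f=\tfrac1n\log u,\qquad h=e^{2f},\qquad a=|\partial f|^2+h,\qquad b=f_0,\qquad g=a-ib .
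\end{equation}
Note that $0<h\leq|g|$ and $|\partial f|^2\leq|g|$. Equation \eqref{eq} reads $\Delta_bf=-2na$, or, by \eqref{comm},
\begin{equation}\label{eqf}
f_{\alpha\bar\alpha}=-ng .
\end{equation}
The tensors
\[
D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad E_{\alpha\bar\beta}=f_{\alpha\bar\beta}+g\delta_{\alpha\bar\beta}=f_{\bar\beta\alpha}+\bar g\delta_{\alpha\bar\beta}
\]
are symmetric and trace-free Hermitian, respectively. We denote by $D,E,G$ the $(1,0)$-forms
\[
D_\alpha=D_{\alpha\beta}f_{\bar\beta},\qquad E_\alpha=E_{\alpha\bar\beta}f_\beta,\qquad G_\alpha=ib_\alpha+gf_\alpha .
\]
Since $a_\alpha=f_{\beta\alpha}f_{\bar\beta}+f_\beta f_{\bar\beta\alpha}+2hf_\alpha=D_\alpha+E_\alpha+(2a-\bar g)f_\alpha$, we have
\begin{equation}\label{grad}
\begin{aligned}
\partial a&=D+E+g\,\partial f, &\qquad i\,\partial b&=G-g\,\partial f,\\
\partial\bar g&=D+E+G, & \partial g&=D+E-G+2g\,\partial f .
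\end{aligned}
\end{equation}
Finally, let
\[
\dv_fA=\dv A+2(n-1)\langle A,\partial f\rangle,\qquad S=|D_{\alpha\beta}|^2+|E_{\alpha\bar\beta}|^2+R_{\alpha\bar\beta}f_{\bar\alpha}f_\beta .
\]
The next identity is formula (4.2) of \cite{JL} when $M=\HH^n$. Versions with curvature appear in \cite{W1,W2,CMRW}.

\begin{proposition}\label{JL}
Let $U=D+E$, $V=2D-2E+3G$ and $X=aU-ibV$. Then
\begin{equation}\label{identity}
\re\dv_fX=\Q:=aS+|U|^2+\re\langle V,G\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Write $x=\langle D,\partial f\rangle$, $y=\langle E,\partial f\rangle$, $w=\langle G,\partial f\rangle$ and
\[
\zeta=\langle V-U,\partial f\rangle=x-3y+3w .
\]
The function $y$ is real. By \eqref{comm}, \eqref{eqf} and \eqref{grad},
\begin{align*}
D_{\alpha\beta,\bar\alpha}&=-ng_\beta+2ib_\beta+R_{\beta\bar\nu}f_\nu+2ngf_\beta-2(E_\beta-gf_\beta)\\
&=-nD_\beta+(n+2)(G_\beta-E_\beta)+R_{\beta\bar\nu}f_\nu,\\
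E_{\alpha\bar\beta,\bar\alpha}&=(1-n)g_{\bar\beta}=(1-n)\overline{(D_\beta+E_\beta+G_\beta)} .
\end{align*}
Moreover $D_{\alpha\beta}f_{\bar\beta\bar\alpha}=|D_{\alpha\beta}|^2+2x$ and $E_{\alpha\bar\beta}f_{\beta\bar\alpha}=|E_{\alpha\bar\beta}|^2$. Hence
\begin{align*}
\dv_fD&=|D_{\alpha\beta}|^2+R_{\alpha\bar\beta}f_{\bar\alpha}f_\beta+nx+(n+2)(w-y),\\
\dv_fE&=|E_{\alpha\bar\beta}|^2+(n-1)(y-\bar x-\bar w),
\end{align*}
and so $\dv_fD+\overline{\dv_fE}=S+\zeta$. Next, differentiating \eqref{eqf} along $T$ gives $\re b_{\alpha\bar\alpha}=-na_0$, where
\[
a_0=2\re\langle\partial b,\partial f\rangle+2hb=2\im\big(w-g|\partial f|^2\big)+2hb=2\im w+2ab .
\]
Therefore
\[
\im\dv_fG=-na_0+\im\big(\bar x+y+\bar w-ng^2\big)+2(n-1)\im w=-\im\zeta .
\]
It follows that $\re\dv_fU=S+\re\zeta$ and $\im\dv_fV=-\im\zeta$. Using \eqref{grad} once more,
\begin{align*}
\re\dv_fX&=a\re\dv_fU+b\im\dv_fV+\re\langle U,\partial a\rangle+\re\langle V,i\,\partial b\rangle\\
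&=aS+\re(\bar g\zeta)+|U|^2+\re\langle V,G\rangle-\re\langle V-U,g\,\partial f\rangle ,
\end{align*}
and the second and last terms cancel.
\end{proof}

Since $\Ric_H\geq0$, the Cauchy-Schwarz inequality gives $|\partial f|^2S\geq|D|^2+|E|^2$. Completing the squares in \eqref{identity}, we get
\begin{equation}\label{pos}
\Q\geq h\big(|D_{\alpha\beta}|^2+|E_{\alpha\bar\beta}|^2\big)+|D+G|^2+|E-G|^2+|G|^2 .
\end{equation}
In particular, with absolute constants,
\begin{equation}\label{small}
D,\,E,\,G=O\big(\sqrt\Q\big),\qquad X=O\big(|g|\sqrt\Q\big),\qquad\partial\log|g|=\partial f+O\big(\sqrt\Q/|g|\big),
\end{equation}
where the last relation comes from the second line of \eqref{grad}.

\subsection{A comparison result}
The rescaled metrics in the next proof are a standard tool in Sasakian geometry (see e.g.\ \cite{BB,BGKT}), and we do not claim that the lemma is new.

\begin{lemma}\label{vol}
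For every $R>0$ we have $\Vol B_R\leq C(n)R^{2n+2}$.
\end{lemma}

\begin{proof}
The structure $(R^{-2}\theta,J)$ is Sasakian and has the same Tanaka-Webster connection as $(\theta,J)$. Its metric $\gamma_R=R^{-2}\gamma_H+R^{-4}\theta\otimes\theta$ is complete, and $\Ric_{\gamma_R}\geq-2\gamma_R$ by \eqref{ricci}. By Bishop's inequality, the unit balls of $\gamma_R$ have $\gamma_R$-volume at most $C(n)$. Now $B_R$ is contained in one of these balls, and $dV_\gamma=R^{2n+2}dV_{\gamma_R}$.
\end{proof}

\section{Integral estimates}\label{int}

We use two weights and one auxiliary field:
\[
\varphi=h^{n-1+2\eps}|g|^{-4\eps},\qquad\omega=h^{n-1+\eps}|g|^{-3\eps},\qquad Y=(\kappa a-ib)\,\partial f .
\]
If $n\geq2$ we take $\eps=0$ and $\kappa=2$. If $n=1$ we take a small absolute constant $\eps\in(0,\frac12)$, fixed in the next proof, and $\kappa=-2/\eps$. Since $\omega/\varphi=(|g|/h)^\eps\geq1$,
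\begin{equation}\label{weights}
\varphi\leq\omega\leq\frac{\omega^2}{\varphi}=h^{n-1}|g|^{-2\eps}.
\end{equation}

The weight $\varphi$ and the inequalities \eqref{divX} and \eqref{est1} below come from \cite{CLMR,FV}. For $n=1$ the idea of passing to a larger weight also comes from \cite{CLMR,CMRW}, where the larger weight is a negative power of $u$. The error term will carry the weight $\omega^2/\varphi$, and our $\omega$ is chosen so that this quotient contains no such power.

In this section $C$ depends only on $n$. We set $c_1=0$, and $c_n=(4n-3)^2$ for $n\geq2$.

\begin{lemma}\label{pointwise}
The following inequalities hold on $M$:
\begin{align}
\varphi\,\Q&\leq2\re\dv(\varphi X),\label{divX}\\
\omega|g|^2&\leq2\re\dv(\omega Y)+C\omega|\partial f|\sqrt\Q+c_nh^{n+1}.\label{divY}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{small},
\begin{align*}
\partial\log\varphi&=(2n-2)\,\partial f+\eps\,O\big(\sqrt\Q/|g|\big),\\
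\partial\log\omega&=(2n-2-\eps)\,\partial f+\eps\,O\big(\sqrt\Q/|g|\big),
\end{align*}
with absolute constants. Proposition \ref{JL} and \eqref{small} then give $\re\dv(\varphi X)=\varphi\,\Q\,(1+O(\eps))$. This proves \eqref{divX} once $\eps$ is fixed small enough.

By \eqref{eqf},
\[
\omega^{-1}\dv(\omega Y)=(\kappa a-ib)\big(-ng+\langle\partial f,\partial\log\omega\rangle\big)+\langle\partial f,\kappa\,\partial a+i\,\partial b\rangle ,
\]
and $\kappa\,\partial a+i\,\partial b=(\kappa-1)g\,\partial f+O(\sqrt\Q)$ by \eqref{grad}. Taking real parts and using $|\partial f|^2=a-h$, we find $\omega^{-1}\re\dv(\omega Y)=P+O(|\partial f|\sqrt\Q)$, where
\[
P=n(b^2-\kappa a^2)+\big((2n-1-\eps)\kappa-1\big)\,a(a-h).
\]
With our choice of $\eps$ and $\kappa$,
\begin{align*}
P&=b^2+a^2+\big(\tfrac2\eps-1\big)ah\geq|g|^2 &&\text{if }n=1,\\
P&=nb^2+(2n-3)a^2-(4n-3)ah\geq\tfrac12|g|^2-\tfrac12c_nh^2 &&\text{if }n\geq2 .
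\end{align*}
Since $\omega=h^{n-1}$ in the second case, \eqref{divY} follows.
\end{proof}

Let $r$ be the Carnot-Carath\'eodory distance from the centre of $B_R$, and let $\eta=\min\{1,(2-2r/R)_+\}$. Then $\eta=1$ on $B_{R/2}$, $\eta=0$ outside $B_R$, and the support of $\eta$ is compact by completeness. As $\eta$ is $\frac2R$-Lipschitz for this distance, its weak horizontal gradient satisfies $|\partial\eta|\leq C/R$ (see \cite{GN}). Define the finite quantities
\[
\I_1=\int_M\varphi\,\Q\,\eta^6,\qquad\I_2=\int_M\omega|g|^2\eta^4,\qquad\I_3=\int_Mh^{n-1}|g|^{-2\eps}|\partial f|^2\eta^2 .
\]

\begin{lemma}\label{integral}
For every $R>0$,
\begin{align}
\I_1^{\,2}&\leq\frac{C}{R^2}\,\I_2\int_{M\setminus B_{R/2}}\varphi\,\Q\,\eta^6,\qquad\text{and hence}\qquad\I_1\leq\frac{C}{R^2}\,\I_2,\label{est1}\\
\I_2&\leq\frac{C}{R^2}\,\I_3+2c_n\int_{B_R}h^{n+1}.\label{est2}
\end{align}
\end{lemma}

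\begin{proof}
Multiply \eqref{divX} by $\eta^6$ and integrate by parts. By \eqref{small},
\[
\I_1\leq\frac CR\int_{M\setminus B_{R/2}}\varphi\,|g|\sqrt\Q\,\eta^5 ,
\]
and \eqref{est1} follows from the Cauchy-Schwarz inequality and $\varphi\leq\omega$.

Now multiply \eqref{divY} by $\eta^4$ and integrate by parts. Using $|Y|\leq C|g||\partial f|$, then the Cauchy-Schwarz inequality with \eqref{weights}, and finally \eqref{est1}, we get
\begin{align*}
\I_2-c_n\int_{B_R}h^{n+1}&\leq\frac CR\int_M\omega|g||\partial f|\,\eta^3+C\int_M\omega|\partial f|\sqrt\Q\,\eta^4\\
&\leq\frac CR\sqrt{\I_2\I_3}+C\sqrt{\I_1\I_3}\leq\frac CR\sqrt{\I_2\I_3}.
\end{align*}
Young's inequality gives \eqref{est2}.
\end{proof}

\section{Proof of the main results}\label{proofs}

We prove Theorems \ref{teo1} and \ref{teo2} together. Constants may now also depend on the constant in \eqref{energy}.

\subsection{Vanishing of \texorpdfstring{$\Q$}{Q}}
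We claim that
\begin{equation}\label{claim}
\I_2\leq CR^2\qquad\text{for all }R\geq1 .
\end{equation}

\noindent{\bf Case 1 ($n=1$).} By \eqref{eqf},
\[
\int_M|\partial f|^2\eta^2\leq\int_Ma\,\eta^2=-\re\int_Mf_{\alpha\bar\alpha}\,\eta^2\leq2\int_M\eta\,|\partial f||\partial\eta| ,
\]
so $\int_M|\partial f|^2\eta^2\leq CR^{-2}\Vol B_R$. Since $|\partial f|^2\leq|g|$ and $0<\eps<\frac12$, we have $|g|^{-2\eps}|\partial f|^2\leq1+|\partial f|^2$. Thus $\I_3\leq C\Vol B_R\leq CR^4$ by Lemma \ref{vol}. As $c_1=0$, \eqref{est2} gives \eqref{claim}.

\medskip

\noindent{\bf Case 2 ($n\geq2$).} Here $h^{n+1}=u^{\frac{2n+2}{n}}$. Comparing $h$ with $R^{-2}$, we see that $h^{n-1}\leq R^4h^{n+1}+R^{2-2n}$. Hence $\int_{B_R}h^{n-1}\leq CR^6$ by \eqref{energy} and Lemma \ref{vol}, and
\[
\I_3\leq\int_Mh^{n-1}|g|\,\eta^2\leq\Big(\I_2\int_{B_R}h^{n-1}\Big)^{1/2}\leq CR^3\sqrt{\I_2}.
\]
Now \eqref{est2} and \eqref{energy} yield $\I_2\leq CR\sqrt{\I_2}+CR^2$, which gives \eqref{claim}.

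\medskip

In both cases \eqref{est1} and \eqref{claim} show that $\I_1$ stays bounded as $R\to\infty$, so $\varphi\,\Q$ is integrable on $M$. They then give
\[
\Big(\int_{B_{R/2}}\varphi\,\Q\Big)^2\leq C\int_{M\setminus B_{R/2}}\varphi\,\Q\longrightarrow0\qquad\text{as }R\to\infty .
\]
Therefore $\Q\equiv0$, and by \eqref{pos}
\begin{equation}\label{zero}
D_{\alpha\beta}=0,\qquad E_{\alpha\bar\beta}=0,\qquad G_\alpha=0 .
\end{equation}

\subsection{Rigidity}
Since $\re g>0$, the function $W=1/g$ is smooth on $M$. By \eqref{grad} and \eqref{zero},
\begin{equation}\label{W}
W_{\bar\alpha}=0,\qquad W_\alpha=-2Wf_\alpha .
\end{equation}
Differentiating again,
\[
W_{\alpha\beta}=-2WD_{\alpha\beta}=0,\qquad W_{\alpha\bar\beta}=-2Wf_{\alpha\bar\beta}=2\delta_{\alpha\bar\beta},\qquad W_{\bar\beta\alpha}=0,
\]
and so $W_0=-i$ by \eqref{comm}. Write $W=\rho-it$, with $\rho$ and $t$ real functions on $M$. The equations above give
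\begin{equation}\label{rho}
Tt=1,\qquad T\rho=0,\qquad t_\alpha=i\rho_\alpha,\qquad\rho_{\alpha\beta}=0,\qquad\rho_{\alpha\bar\beta}=\delta_{\alpha\bar\beta}.
\end{equation}

The unit vector field $T$ is complete, and $Tt=1$. Hence each orbit of $T$ meets the hypersurface $\{t=0\}$ exactly once, and transversally. So the orbit space $N$ is a manifold and, if $\pi$ denotes the projection, $(\pi,t):M\to N\times\mathbb{R}$ is a diffeomorphism which takes $T$ to $\partial/\partial t$. The induced K\"ahler metric $\gamma_N$ is complete, because $\pi$ is a Riemannian submersion. By \eqref{rho}, $\rho$ is a function on $N$ with $\nabla^2\rho=\gamma_N$.

By a classical theorem of Tashiro \cite{Ta}, a complete connected Riemannian manifold whose metric is the Hessian of a function is isometric to Euclidean space. The complex structure of $N$ is parallel, hence constant. We can therefore identify $N$ with $\mathbb{C}^n$, with the origin at the minimum point of $\rho$ and with $\gamma_N(\partial/\partial z^\alpha,\partial/\partial\bar z^\beta)=\delta_{\alpha\bar\beta}$. Then
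\[
\rho=\lambda+|z|^2\qquad\text{for some }\lambda\in\mathbb{R}.
\]
Let $Z_\alpha$ be the horizontal lift of $\partial/\partial z^\alpha$. These fields form a unitary frame of $T^{1,0}$, and $Z_\alpha t=i\rho_\alpha=i\bar z^\alpha$ by \eqref{rho}. Thus in the global coordinates $(z,t)$ the fields $Z_\alpha$ and $T$ are those of \eqref{heis}. They determine $\theta$, $J$ and $\gamma$, so $(z,t):M\to\HH^n$ is a CR isometry.

Finally, $W_\alpha=2\bar z^\alpha$, so that $f_\alpha=-\bar z^\alpha/W$ by \eqref{W}, and
\[
u^{2/n}=\re g-|\partial f|^2=\frac{\rho-|z|^2}{|W|^2}=\frac{\lambda}{\left|t+i|z|^2+i\lambda\right|^2}.
\]
Hence $\lambda>0$ and $u$ is the bubble \eqref{bubble}. This proves Theorems \ref{teo1} and \ref{teo2}. \qed

\end{document}
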